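\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Kp}{\mathsf{Kp}}
\newcommand{\Set}{\mathbf{Set}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Exactness properties and lattices]{Exactness properties and lattices of equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for all properties of regular categories that are stable under countable products and reflected by conservative regular functors. Among locally presentable Barr-exact categories, such a property either implies $n$-permutability for a fixed $n$, and then imposes an explicit non-trivial identity on lattices of equivalence relations, or else it allows every complete lattice to be the lattice of equivalence relations on an object. In the pointed context, normality falls on the second side, even in conjunction with subtractivity. Consequently the theorems of J.~Hagemann and of H.~P.~Gumm and A.~Ursini on $0$-regular varieties fail for categories monadic over sets, and no exactness property of this kind characterises the ideal determined categories among them. We also exhibit an ideal determined Mal'tsev category which is not Barr-exact.\\

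\noindent Math. Subj. Class. 2020: 18E08, 18E13, 18C35, 08A30, 08A65, 08B05.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Normal categories} \cite{ZJan10} are the pointed regular categories in which every regular epimorphism is a cokernel. They form the pointed case of the star-regular categories of \cite{GJU12}, and serve as the categorical counterpart of the $0$-regular varieties of \cite{Fic68}. M.~Gran and Z.~Janelidze \cite{GJ13} found that normality behaves unlike the Mal'tsev property or protomodularity under regular and exact completion. They asked for a better understanding of this difference, and for other exactness properties that share it.

Two classical theorems account for much of the strength of $0$-regularity. By J.~Hagemann \cite{Hag73}, a $0$-regular variety is congruence modular and $n$-permutable for some $n$. By H.~P.~Gumm and A.~Ursini \cite{GU84}, it is ideal determined if and only if it is subtractive. The definition of an \emph{ideal determined category} \cite{JMTU10} adds to normality the existence of finite colimits and the stability of normal subobjects under regular images. Such categories are subtractive (see \cite{GJRU12,PV24}) and their lattices of normal subobjects are modular \cite{GJU12}. One would therefore expect modularity and the Gumm--Ursini theorem to hold for normal categories which are Barr-exact and have enough colimits. This is an instance of a general question: which exactness properties have consequences for lattices of equivalence relations?

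Our main result, Theorem~\ref{ThmDich} below, answers this question for every property that is stable under countable products and reflected by conservative regular functors. \emph{Such a property forces a non-trivial lattice identity if and only if it implies $n$-permutability for some $n$. When it does not, it places no restriction on the lattices at all}: if the property holds in locally presentable Barr-exact categories of unbounded degree of permutability, then every complete lattice is the whole lattice of equivalence relations on an object of such a category having the property. Theorem~\ref{ThmSingle} is the corresponding statement for a single category.

We then turn to the pointed context. Modularity and the Gumm--Ursini theorem do hold for Barr-exact normal categories which are $n$-permutable or locally finitely presentable (Theorem~\ref{ThmPos}). But every complete lattice is a lattice of normal subobjects in a normal subtractive category monadic over $\Set$, and both statements fail already for locally countably presentable categories (Theorem~\ref{ThmNeg}). Example~\ref{ExFour} gives a negative answer, even for Mal'tsev categories, to the question going back to \cite{JMTU10} of whether ideal determined categories are Barr-exact. We end with the consequences for regular completions.

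Let us indicate the closest earlier work. For finitary varieties, the fact that $n$-permutability implies a non-trivial congruence identity is due to P.~Lipparini \cite{Lip95}; see also \cite{Lip08,KN08}. Our Theorem~\ref{ThmId} extends it to regular categories, where no terms are available. G.~Gr\"atzer and W.~A.~Lampe showed that every complete lattice is the congruence lattice of an infinitary algebra \cite[Appendix~7]{Gra79}, and by G.~Gr\"atzer and E.~T.~Schmidt \cite{GS95} the algebra can be a complete distributive lattice. Combined with \cite{VW14}, this yields our representation theorem for idempotent finitary varieties. That route depends on compatible partial orders, which are all discrete in a normal category, and our construction is different. G.~Janelidze \cite[Example~12.5]{GJan16} used infinitary algebras to separate the Shifting Lemma from modularity; this is one of the non-implications covered by the dichotomy. Finally, without the Mal'tsev property, an example like Example~\ref{ExFour} can be extracted from known facts on BCK-algebras \cite{Wro83,BR99}.

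\section{Tolerances and $n$-permutability}\label{SecTol}

Borrowing the terminology of \cite{GJU12}, we work either in the \emph{total context}, where we consider all regular categories, or in the \emph{pointed context}, where we consider only those with a zero object. Unless otherwise stated, each result holds in both. A functor is \emph{regular} if it preserves finite limits and regular epimorphisms. It then preserves composites and finite meets of relations, and if it is conservative it also reflects inclusions between them. Relations are composed from left to right. We write $\Kp(f)$ for the kernel pair of $f$, and $\Eq(X)$ for the ordered class of equivalence relations on $X$.

A pair $R,S\in\Eq(X)$ is \emph{$n$-permutable}, where $n\geq2$, if the alternating composites $RSR\cdots$ and $SRS\cdots$ with $n$ factors coincide. This composite is then the join $R\vee S$. A regular category is $n$-permutable if all pairs in it are \cite{CKP93}. By \cite{JRV14}, this happens if and only if $R^{\mathrm{op}}\leq R^{n-1}$ for every reflexive relation $R$.

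\begin{definition}\label{DefEx}
An \emph{exactness property} is a class $\Phi$ of regular categories, closed under countable products, such that $\mathbb{D}\in\Phi$ whenever there is a conservative regular functor $\mathbb{D}\to\mathbb{C}$ with $\mathbb{C}\in\Phi$.
\end{definition}

This covers any condition saying that, in every diagram of a given shape with prescribed finite limits and regular epimorphisms, a certain arrow is an isomorphism or a regular epimorphism. It also covers arbitrary conjunctions of such conditions. Examples are the properties of being an $n$-permutable, protomodular \cite{Bou91}, Gumm \cite{BG04} or majority \cite{Hoe19} category and, in the pointed context, a unital \cite{Bou96}, subtractive \cite{ZJan05} or normal one. Barr-exactness and the existence of colimits are not of this form; we treat them as assumptions on the ambient category.

Let $\mathbb{C}$ be a regular category which is small or locally presentable. By a \emph{test functor} we mean a regular functor $\mathbb{C}\to\Set$, required to be accessible in the second case. A product of a set of test functors is again a test functor.

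\begin{lemma}\label{LemTest}
Every non-invertible monomorphism $m$ of $\mathbb{C}$ is sent to a non-invertible map by some test functor.
\end{lemma}

\begin{proof}
For small $\mathbb{C}$ this is Barr's theorem \cite{Bar71}. In the other case, the uniformisation theorem \cite[2.19]{AR94} gives a regular cardinal $\lambda$ such that $\mathbb{C}$ is locally $\lambda$-presentable, and the full subcategory $\mathbb{C}_\lambda$ of $\lambda$-presentable objects contains $m$ and is closed under finite limits. Being closed under coequalisers, $\mathbb{C}_\lambda$ is regular. Choose a regular functor $\mathbb{C}_\lambda\to\Set$ which does not invert $m$, and let $U$ be its extension to $\mathbb{C}$ preserving $\lambda$-filtered colimits. Cospans in $\mathbb{C}$ are $\lambda$-filtered colimits of cospans in $\mathbb{C}_\lambda$, and such colimits commute with finite limits, so $U$ preserves finite limits. A regular epimorphism $e$ is a $\lambda$-filtered colimit of arrows $f_i$ of $\mathbb{C}_\lambda$, hence also of the coequalisers of the $\Kp(f_i)$. So $Ue$ is a colimit of surjections, and is surjective.
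\end{proof}

A \emph{tolerance} is a reflexive and symmetric relation $T$. We call it \emph{unbounded} if $T^r\neq T^{r+1}$ for all $r\geq1$.

\begin{lemma}\label{LemUnb}
\begin{enumerate}
\item If the pair $R,S$ is $n$-permutable for no $n$, then $RSR$ is an unbounded tolerance.
\item If, for each $n\geq2$, the regular category $\mathbb{C}_n$ is not $n$-permutable, then $\prod_n\mathbb{C}_n$ contains such a pair.
\item A pointed regular category with countable products which is $n$-permutable for no $n$ contains such a pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): If $T=RSR$ and $T^r=T^{r+1}$, then $T^r$ is an equivalence relation containing $R$ and $S$. It is the alternating composite with $2r+1$ factors, so it equals both alternating composites with $2r+2$ factors.

(b) and (c): Choose a pair $R_n,S_n$ on $X_n$ which is not $n$-permutable. In (b) take the family of these pairs. In (c) take $\prod R_n$ and $\prod S_n$ on $\prod X_n$. The projection to $X_n$ and its section defined by zero morphisms respect both relations, so $n$-permutability of this pair would pass to $R_n,S_n$.
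\end{proof}

\subsection*{The identities $(\mathrm{M}_k)$.}
Define lattice terms in variables $a_0,c_0$ and $a_i,b_i,c_i$ $(i\geq1)$ by $\mu_0=a_0\vee c_0$, $\nu_0=c_0$ and
\begin{gather*}
\beta_i=(b_i\wedge\mu_{i-1})\vee\nu_{i-1},\qquad
\delta_i=(c_i\wedge\mu_{i-1})\vee\nu_{i-1},\qquad
\alpha_i=a_i\vee\delta_i,\\
\mu_i=\alpha_i\wedge(\beta_i\vee\delta_i),\qquad
\nu_i=\delta_i\vee(\alpha_i\wedge\beta_i).
\end{gather*}
In any lattice $\nu_i\leq\mu_i$, and both $\beta_i$ and $\delta_i$ lie between $\nu_{i-1}$ and $\mu_{i-1}$. Let $(\mathrm{M}_k)$ be the identity $\mu_k=\nu_k$. Thus $(\mathrm{M}_1)$ is equivalent to the modular law.

None of these identities is trivial. Let $\mathsf{N}_0$ be the two-element chain. Obtain $\mathsf{N}_{k+1}$ from $\mathsf{N}_k$ by adding a new top, a new bottom, and a side element incomparable with all of $\mathsf{N}_k$. In $\mathsf{N}_k$, let $a_i$ and $c_i$ be the top and bottom of $\mathsf{N}_{k-i}$, and let $b_i$ be the side element of $\mathsf{N}_{k-i+1}$. By induction $\mu_i=a_i$ and $\nu_i=c_i$ for $i\leq k$, so $(\mathrm{M}_k)$ fails in $\mathsf{N}_k$.

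\begin{theorem}\label{ThmId}
In an $n$-permutable regular category, every lattice $\Eq(X)$ satisfies $(\mathrm{M}_{n-1})$.
\end{theorem}

\begin{proof}
Fix values of the variables in $\Eq(X)$. Passing to a full subcategory closed under finite limits and images, we may assume that the category is small. By Lemma~\ref{LemTest} it suffices to prove $U\mu_{n-1}\subseteq U\nu_{n-1}$ for each test functor $U$. Joins of equivalence relations are finite composites, so $U$ preserves them. We use the same letter for a relation on $X$ and for its image on $M=UX$.

The terms of Hagemann and Mitschke \cite{HM73} will be replaced by operations defined only on finite subsets $F\subseteq M$. Let $\Gamma$ consist of the $\alpha_i,\beta_i,\delta_i$ with $1\leq i<n$. Call a map $F^r\to M$ \emph{compatible} if, for each $\gamma\in\Gamma$, it sends componentwise $\gamma$-related tuples to $\gamma$-related elements. A \emph{$k$-chain on $F$} consists of compatible maps $g_0,\dots,g_k\colon F^2\to M$ and $t_1,\dots,t_k\colon F^3\to M$ with
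$$t_i(x,y,y)=g_{i-1}(x,y),\qquad t_i(x,x,y)=g_i(x,y),\qquad g_k(x,y)=y.$$
These equations imply $g_i(x,x)=x$ for all $i$. Suppose $(g,t)$ is a $k$-chain on $F$, and $(g',t')$ is a $k$-chain on a finite set containing $F$ and all values of $(g,t)$. Substitution in the three equations shows that
\begin{equation}\label{EqComp}
g''_i(x,y)=g'_i(x,g_i(x,y)),\qquad t''_i(x,y,z)=t'_i(x,g_{i-1}(x,y),t_i(x,y,z))
\end{equation}
is again a $k$-chain on $F$. Consider the following condition:
\begin{itemize}
\item[$H_k(\mu,\nu)$:] on every finite $F$ there is a $k$-chain such that $x\,\nu\,g_0(x,y)$ whenever $x,y\in F$ and $x\,\mu\,y$.
\end{itemize}
Since $H_0(\mu,\nu)$ says that $\mu\subseteq\nu$, it is enough to prove $H_{n-1-i}(\mu_i,\nu_i)$ by induction on $i$.

Let $i=0$ and fix $F$. The compatibility conditions define, by finite limits, a subobject $X_r$ of the finite power $X^{F^r}$ such that $UX_r$ is the set of compatible maps $F^r\to M$. The substitutions $t\mapsto t(x,y,y)$ and $t\mapsto t(x,x,y)$ are given by two morphisms $X_3\to X_2$, with the common section $g\mapsto g(x,z)$. Their joint image is a reflexive relation $R$ on $X_2$. Taking $t(x,y,z)=y$ shows that $(p_2,p_1)\in UR$, where $p_1,p_2\colon F^2\to M$ are the projections. Hence $(p_1,p_2)\in(UR)^{n-1}$. This is precisely an $(n-1)$-chain with $g_0(x,y)=x$, and proves $H_{n-1}(\mu_0,\nu_0)$.

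Now assume $H_k(\mu,\nu)$, where $k=n-i\geq1$, $\mu=\mu_{i-1}$ and $\nu=\nu_{i-1}$. Write $\alpha,\beta,\delta$ for $\alpha_i,\beta_i,\delta_i$, and fix $F$. Let $\rho_r$ be the alternating composite of $\beta$ and $\delta$ with $r$ factors which ends in $\beta$. We claim that, for $r=n,n-1,\dots,2$, there is a $k$-chain on $F$ such that
\begin{equation}\label{EqShort}
x\,\rho_r\,g_1(x,y)\quad\text{for all }x,y\in F\text{ with }x\,(\beta\vee\delta)\,y.
\end{equation}
For $r=n$ we have $\rho_n=\beta\vee\delta$, and we take the chain in which all maps are last projections. Suppose $(g,t)$ satisfies (\ref{EqShort}) for some $r\geq3$. For each pair $x,y$ as in (\ref{EqShort}), choose an alternating path
$$x=z_0\;\gamma\;z_1\;\gamma'\;z_2\;\gamma\;z_3\;\cdots\;z_r=g_1(x,y),\qquad\{\gamma,\gamma'\}=\{\beta,\delta\},$$
whose last step is $\beta$. Let $(g',t')$ be given by $H_k(\mu,\nu)$ on a finite set containing $F$, the values of $(g,t)$ and all these paths. As $\gamma\leq\mu$, we have
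$$x\;\;\nu\;\;t'_1(x,z_1,z_1)\;\;\gamma'\;\;t'_1(x,z_1,z_2)\;\;\gamma\;\;t'_1(x,x,z_3)=g'_1(x,z_3).$$
Since $\nu\leq\gamma'$, the first two steps merge. Continuing through the elements $g'_1(x,z_j)$ for $j\geq3$, we obtain $x\,\rho_{r-1}\,g'_1(x,z_r)$. So the chain (\ref{EqComp}) satisfies (\ref{EqShort}) for $r-1$, which proves the claim.

Take the chain obtained for $r=2$, and let $x,y\in F$ be $\mu_i$-related. Then $x\,\delta\,u\,\beta\,g_1(x,y)$ for some $u$. Moreover $g_1(x,y)\,\alpha\,g_1(x,x)=x\,\alpha\,u$, because $\delta\leq\alpha$. Hence $u\,(\alpha\wedge\beta)\,g_1(x,y)$, and $x\,\nu_i\,g_1(x,y)$. Discarding $g_0$ and $t_1$ gives $H_{k-1}(\mu_i,\nu_i)$.
\end{proof}

\section{Expansions of regular categories}\label{SecExp}

In this section we add operations to the objects of a regular category without losing any of its exactness properties. Let $\mathbb{C}$ be small or locally presentable.

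\begin{definition}
A \emph{signature} $\Sigma$ on $\mathbb{C}$ is a set-indexed family of pairs $(W_s,P_s)$, where $W_s$ is a test functor and $P_s$ is an object of $\mathbb{C}$. A \emph{$\Sigma$-algebra} is an object $X$ with maps
$$\omega_s\colon W_sX\to\mathsf{hom}(P_s,X).$$
In the pointed context both sides are pointed sets, and $\omega_s$ is required to preserve base points. A \emph{homomorphism} is a morphism $f$ with $f\circ\omega_s(w)=\omega_s(W_sf(w))$ for all $s$ and $w$. We write $G\colon\mathbb{C}^\Sigma\to\mathbb{C}$ for the forgetful functor from the category of $\Sigma$-algebras.
\end{definition}

\begin{lemma}\label{LemExp}
\begin{enumerate}
\item $\mathbb{C}^\Sigma$ is regular, and $G$ is conservative and regular. If $\mathbb{C}$ is Barr-exact, so is $\mathbb{C}^\Sigma$. In the pointed context $\mathbb{C}^\Sigma$ is pointed.
\item The equivalence relations on a $\Sigma$-algebra $X$ are those $\psi\in\Eq(GX)$ which are \emph{stable}, in the sense that $\langle\omega_s(u),\omega_s(v)\rangle$ factors through $\psi$ for all $s$ and all $(u,v)\in W_s\psi$.
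\item If $\mathbb{C}$ is locally $\lambda$-presentable and all $W_s$ preserve $\lambda$-filtered colimits, then $\mathbb{C}^\Sigma$ is locally $\lambda$-presentable and $G$ is monadic.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $G$ is conservative, and it creates limits because each $\mathsf{hom}(P_s,-)$ preserves them. So a subobject of an algebra in $\mathbb{C}^\Sigma$ is a subobject in $\mathbb{C}$ to which the operations restrict. This gives (b). In the pointed context zero morphisms are homomorphisms.

Let $R$ be a relation on an algebra $X$ such that $GR=\Kp(q)$ for a regular epimorphism $q\colon GX\to Q$. Each $W_sq$ is a surjection with kernel pair $W_sGR$, and $q\omega_s(u)=q\omega_s(v)$ for $(u,v)\in W_sGR$. So $Q$ has a unique algebra structure making $q$ a homomorphism. By surjectivity of the $W_sq$, a morphism $h$ from $Q$ to an algebra is a homomorphism as soon as $hq$ is. Thus, in $\mathbb{C}^\Sigma$, the morphism $q$ is the coequaliser of $R$ and $R$ is its kernel pair. Applied to kernel pairs, this shows that images lift to $\mathbb{C}^\Sigma$, and that a homomorphism is a regular epimorphism exactly when it is one in $\mathbb{C}$. Regularity follows. Applied to arbitrary equivalence relations, it gives the statement on Barr-exactness.

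For (c), note that $\mathbb{C}^\Sigma$ is the category of algebras for the endofunctor $X\mapsto\coprod_s W_sX\cdot P_s$, where $(-)\cdot P_s$ is left adjoint to $\mathsf{hom}(P_s,-)$, taken with values in sets or in pointed sets. This endofunctor preserves $\lambda$-filtered colimits. So $G$ is monadic for a monad preserving them, and $\mathbb{C}^\Sigma$ is locally $\lambda$-presentable \cite[2.75--2.78]{AR94}.
\end{proof}

\begin{theorem}\label{ThmRep}
Let $\mathbb{C}$ be a regular category containing an unbounded tolerance, and let $L$ be a complete lattice. Suppose that $\mathbb{C}$ is locally presentable, or that $\mathbb{C}$ is small and $L$ is finite. Then there are a signature $\Sigma$ on $\mathbb{C}$ and a $\Sigma$-algebra whose lattice of equivalence relations is isomorphic to $L$.
\end{theorem}

\begin{proof}
The terminal object represents the one-element lattice, so assume $0\neq1$ in $L$. Let $T$ be an unbounded tolerance on $B$. We first treat the total context.

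\emph{The object.} Let $\mathcal{F}$ be the set of non-empty finite subsets of $L\setminus\{0\}$. For $F\in\mathcal{F}$, let $B_F$ be the subobject of $B^F$ consisting of the families whose members are pairwise $T$-related. Put
$$A=\prod_{F\in\mathcal{F}}B_F,\qquad
\theta(l)=\bigwedge\{\Kp(\pi_{F,k})\mid k\in F\in\mathcal{F},\ k\not\leq l\}\qquad(l\in L),$$
where the $\pi_{F,k}\colon A\to B$ are the coordinate projections. The map $\theta\colon L\to\Eq(A)$ is monotone, $\theta(0)$ is the diagonal, and $\theta(1)=A\times A$. There is a diagonal morphism $B\to A$, which is a section of every $\pi_{F,k}$.

Choose a test functor $U$ such that:
\begin{itemize}
\item[(U1)] $(UT)^r\neq(UT)^{r+1}$ for all $r\geq1$;
\item[(U2)] if $\psi\in\Eq(A)$ and $\psi\not\leq\Kp(\pi_{F,k})$, then $U\psi\not\subseteq\Kp(U\pi_{F,k})$.
\end{itemize}
This is possible. Indeed, we have a set of requirements, each asking that a proper subobject $Y'<Y$ remain proper, where $Y$ is $T^{r+1}$ or $\psi$. In each case there are morphisms $Y\to B$ and $B\to Y$. By Lemma~\ref{LemTest}, each requirement is met by some test functor, which is necessarily non-empty at $B$, and hence at all the objects $Y$. The product of these functors meets all the requirements. For $x\in UA$ we write $x_{F,k}=U\pi_{F,k}(x)$.

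\emph{Long paths.} We claim:
\begin{itemize}
\item[$(\dagger)$] Let $F\in\mathcal{F}$, and let $\psi\in\Eq(A)$ contain $\theta(k)$ for all $k\in F$. For every $r$ and every $(b,b')\in(UT)^r$ there is $(x,y)\in U\psi$ with $x_{F,k}=b$ and $y_{F,k}=b'$ for all $k\in F$.
\end{itemize}
Let $j\colon B\times B_F\to A$ be the morphism which is the second projection on the factor $B_F$, and the diagonal of the first projection on all other factors. For $k\in F$, it maps the kernel pair of the projection $B\times B_F\to B\times B^{F\setminus\{k\}}$ into $\theta(k)$. Fix $b_0\in UB$. The elements of $UB_F$ are the pairwise $UT$-related families in $(UB)^F$, and $Uj(b_0,-)$ sends two families that differ in only one place to $U\psi$-related elements. If $(b,b')\in UT$, all families with values in $\{b,b'\}$ belong to $UB_F$. So we can pass from the constant family $b$ to the constant family $b'$ by changing one place at a time. Now $(\dagger)$ follows by transitivity of $U\psi$.

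If $l\not\leq l'$, apply $(\dagger)$ with $F=\{l\}$, $\psi=\theta(l)$ and $b\neq b'$. We get $\theta(l)\not\leq\Kp(\pi_{F,l})$, whereas $\theta(l')\leq\Kp(\pi_{F,l})$. Hence $\theta$ is an order embedding.

\emph{The operations.} Let $J=\mathcal{F}\times\{1,2,\dots\}$ and $W=U^J$. For $m\in L$, call a subset $Z\subseteq WA$ \emph{$m$-closed} if it is a union of $W\theta(l)$-classes for every $l$ with $m\not\leq l$. Let $\Sigma$ contain one pair $(W,\theta(m))$ for each $m$ and each $m$-closed $Z$. Writing $p_1,p_2\colon\theta(m)\to A$ for the projections, make $A$ a $\Sigma$-algebra by
$$\omega_{m,Z}(w)=\begin{cases}p_1&\text{if }w\in Z,\\ p_2&\text{if }w\notin Z.\end{cases}$$
An equivalence relation $\psi$ on $A$ is stable if and only if it satisfies:
\begin{itemize}
\item[$(\ddagger)$] if $Z$ is $m$-closed and some $(u,v)\in W\psi$ has $u\in Z$ and $v\notin Z$, then $\theta(m)\leq\psi$.
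\end{itemize}
Each $\theta(l)$ satisfies $(\ddagger)$: if $m\leq l$ the conclusion holds, and otherwise the hypothesis cannot hold.

\emph{There are no other stable relations.} Let $\psi$ satisfy $(\ddagger)$. Put
$$K=\{k\mid \psi\not\leq\Kp(\pi_{F,k})\text{ for some }F\ni k\},\qquad m=\bigvee K.$$
Then $\psi\leq\theta(m)$. We prove the reverse inequality, which is clear if $K$ is empty.

Let $k\in K$. By (U2) there are $F$ and $(x,y)\in U\psi$ with $x_{F,k}\neq y_{F,k}$. The set of those $w\in(UA)^J$ all of whose components have $(F,k)$-coordinate $x_{F,k}$ is $k$-closed. It contains the constant family $x$ but not the constant family $y$. So $(\ddagger)$ gives $\theta(k)\leq\psi$.

Consequently, for each $(F,r)\in J$ with $F\subseteq K$, conditions (U1) and $(\dagger)$ provide a pair $(u^{F,r},v^{F,r})\in U\psi$ such that
\begin{equation}\label{EqFar}
(u^{F,r}_{F,k},\,v^{F,r}_{F,k})\notin(UT)^r\quad\text{for all }k\in F.
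\end{equation}
Choosing arbitrary pairs in $U\psi$ at the remaining indices, we obtain $(u,v)\in W\psi$. Let $Z$ be the smallest $m$-closed set containing $u$. By $(\ddagger)$ it suffices to show that $v\notin Z$.

Suppose $v\in Z$. Then $(u,v)\in W\theta(l_1)\cdots W\theta(l_r)$ for some $r\geq1$ and some $l_1,\dots,l_r$ with $m\not\leq l_i$. Since $m=\bigvee K$, there are $k_i\in K$ with $k_i\not\leq l_i$. Put $F=\{k_1,\dots,k_r\}$. Looking at the component $(F,2r)$, we find $x^0,\dots,x^r\in UA$ with $x^0=u^{F,2r}$, $x^r=v^{F,2r}$ and $(x^{i-1},x^i)\in U\theta(l_i)$. The $i$-th step leaves the coordinate $(F,k_i)$ unchanged. So, for any $k\in F$,
$$x^{i-1}_{F,k}\;\;UT\;\;x^{i-1}_{F,k_i}=x^{i}_{F,k_i}\;\;UT\;\;x^{i}_{F,k}.$$
Therefore $(x^0_{F,k},x^r_{F,k})\in(UT)^{2r}$, contrary to (\ref{EqFar}). Thus $\psi=\theta(m)$, and Lemma~\ref{LemExp}(b) completes the proof in the total context.

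\emph{The pointed context.} Replace $W$ by $W\times U$, and each $\omega=\omega_{m,Z}$ by
$$\omega'(w,z)=\begin{cases}0&\text{if }z_{\{1\},1}\text{ is the base point of }UB,\\ \omega(w)&\text{otherwise.}\end{cases}$$
These operations preserve base points. For $l\neq1$, any two $U\theta(l)$-related elements have the same coordinate $(\{1\},1)$, so $\theta(l)$ remains stable; so does $\theta(1)=A\times A$. Conversely, since $UB$ has more than one element, some $z\in UA$ falls under the second case. Then $\omega=\omega'(-,z)$, so a relation stable for all the $\omega'$ is stable for all the $\omega$.
\end{proof}

\begin{theorem}\label{ThmSingle}
For a locally presentable Barr-exact category $\mathbb{C}$, the following conditions are equivalent:
\begin{enumerate}
\item Some pair of equivalence relations in $\mathbb{C}$ is $n$-permutable for no $n$.
\item For every complete lattice $L$ there are a locally presentable Barr-exact category $\mathbb{D}$, a regular monadic functor $\mathbb{D}\to\mathbb{C}$, and an object $A$ of $\mathbb{D}$ with $\Eq(A)\cong L$.
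\item There are a conservative regular functor $\mathbb{D}\to\mathbb{C}$ and an object $A$ of $\mathbb{D}$ such that $\Eq(A)$ is a lattice satisfying none of the identities $(\mathrm{M}_k)$.
\end{enumerate}
In the pointed context, {\upshape(a)} says that $\mathbb{C}$ is $n$-permutable for no $n$. If $\mathbb{C}$ has a projective cover, then so does the category $\mathbb{D}$ in {\upshape(b)}.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) follows from Lemmas~\ref{LemUnb}(a) and~\ref{LemExp} and Theorem~\ref{ThmRep}. For (b)$\Rightarrow$(c), take $L=\prod_k\mathsf{N}_k$.

Suppose (a) fails, and let $G\colon\mathbb{D}\to\mathbb{C}$ be conservative and regular. Joins of equivalence relations are finite composites in both categories, so $\Eq(A)$ embeds as a lattice in $\Eq(X)$, where $X=GA$. The category $\mathsf{Pt}(X)$ of split epimorphisms onto $X$ with a chosen section is pointed and regular, and has products. Its equivalence relations and their composites are computed in $\mathbb{C}$. By Lemma~\ref{LemUnb}(c) it is $n$-permutable for some $n$. The assignment $R\mapsto X\times R$ embeds $\Eq(X)$ into the lattice of equivalence relations on the first projection $X\times X\to X$, split by the diagonal, and preserves meets and composites. By Theorem~\ref{ThmId}, $\Eq(A)$ satisfies $(\mathrm{M}_{n-1})$. So (c) fails.

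The pointed statement is Lemma~\ref{LemUnb}(c). Finally, the functor in (b) preserves and reflects regular epimorphisms. So its left adjoint preserves projective objects, and the transpose of a regular epimorphism $P\to GA$ is a regular epimorphism.
\end{proof}

\begin{theorem}\label{ThmDich}
For any exactness property $\Phi$, exactly one of the following holds:
\begin{enumerate}
\item There is an $n$ such that every locally presentable Barr-exact category in $\Phi$ is $n$-permutable. All lattices $\Eq(X)$ in these categories then satisfy $(\mathrm{M}_{n-1})$.
\item Every complete lattice is isomorphic to $\Eq(A)$ for an object $A$ of some locally presentable Barr-exact category in $\Phi$.
\end{enumerate}
The same is true with ``locally presentable Barr-exact'' replaced by ``Barr-exact'' or by ``regular'', and ``complete lattice'' replaced by ``non-empty finite lattice''.
\end{theorem}

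\begin{proof}
The second sentence of (a) is Theorem~\ref{ThmId}. The alternatives exclude each other because $(\mathrm{M}_{n-1})$ fails in $\mathsf{N}_{n-1}$.

If (a) fails, choose for each $n\geq2$ a category $\mathbb{C}_n\in\Phi$ of the required kind which is not $n$-permutable. In the last two versions we may take $\mathbb{C}_n$ small: pass to a full subcategory containing a witnessing pair, and closed under finite limits and quotients of effective equivalence relations. The product $\mathbb{C}=\prod_n\mathbb{C}_n$ is of the required kind and belongs to $\Phi$. By Lemma~\ref{LemUnb} it contains an unbounded tolerance. Theorem~\ref{ThmRep} represents the given lattice in some $\mathbb{C}^\Sigma$. By Lemma~\ref{LemExp}, this category is of the required kind and belongs to $\Phi$.
\end{proof}

\section{The pointed context}

A pointed regular category is normal if and only if every morphism with trivial kernel is a monomorphism. For the non-trivial direction, let $f$ be a regular epimorphism and let $g$ vanish on its kernel. The projection from the image of $\langle f,g\rangle$ to the codomain of $f$ has trivial kernel, so it is invertible, and $g$ factors through $f$.

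The \emph{zero class} $[0]_R$ of a relation $R$ is the subobject $\{y\mid 0\,R\,y\}$. In a Barr-exact normal category, $R\mapsto[0]_R$ is an isomorphism from $\Eq(X)$ to the ordered class of normal subobjects of $X$. A pointed category is \emph{subtractive} when every relation $Q$ satisfies
\begin{equation}\label{EqSub}
x\,Q\,y\ \text{ and }\ x\,Q\,0\quad\Rightarrow\quad 0\,Q\,y
\end{equation}
(see \cite{ZJan05,ZJan06}). We argue with elements, as is justified by \cite{Bar71}.

We begin with the part of the classical theory that survives. The argument for modularity adapts those of \cite{BDT74,Gum83}.

\begin{theorem}\label{ThmPos}
Let $\mathbb{C}$ be a Barr-exact normal category which is $n$-permutable for some $n$, or locally finitely presentable. Then all lattices $\Eq(X)$ are modular. If moreover $\mathbb{C}$ is subtractive and has finite colimits, it is ideal determined.
\end{theorem}

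\begin{proof}
Under either hypothesis, the union $T^*$ of the powers of a tolerance $T$ is an equivalence relation, and this union is preserved by meets with subobjects. Indeed, in the first case the powers stabilise, and in the second filtered colimits commute with finite limits.

Let $\alpha\wedge\beta\leq\delta\leq\alpha$ in $\Eq(X)$. For modularity we need $\alpha\wedge(\beta\vee\delta)\leq\delta$. Suppose that a tolerance $S$, with projections $s_1,s_2$, satisfies $\alpha\wedge S\leq\delta$. On the object $S$ consider the equivalence relations
$$s_1^{-1}\alpha\wedge s_2^{-1}\delta\qquad\text{and}\qquad s_1^{-1}\delta\wedge s_2^{-1}\delta.$$
If $x\,S\,u$, $x\,\alpha\,0$ and $u\,\delta\,0$, then $x\,\alpha\,u$, so $x\,\delta\,u$ and $x\,\delta\,0$. Thus the two relations have the same zero class, and are equal. This says that $\alpha\wedge S\delta S\leq\delta$. Starting from $S=\beta$ and iterating, we get $\alpha\wedge(\beta\delta\beta)^r\leq\delta$ for all $r$. Since $\beta\vee\delta=(\beta\delta\beta)^*$, modularity follows.

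Now let $\mathbb{C}$ be subtractive, let $f\colon X\to Y$ be a regular epimorphism, and let $N$ be the kernel of $g\colon X\to X'$. The relation $T=f(\Kp(g))$ is a tolerance on $Y$ with $f(N)\leq[0]_T$. Applying (\ref{EqSub}) to the image of $\langle g,f\rangle$ gives $[0]_T\leq f(N)$. Applying it to $T$ gives $[0]_{T^2}=[0]_T$, and hence $[0]_{T^r}=[0]_T$ for all $r$. So $f(N)=[0]_{T^*}$, which is normal by Barr-exactness.
\end{proof}

To apply Section~\ref{SecExp} we need normal subtractive varieties of unbounded degree of permutability. Their existence is known \cite{BaR97}; the following ones also have a lattice reduct.

\begin{example}\label{ExVn}
For $n\geq4$, let $B_n$ be the union of the two \emph{blocks} $Z=\{0,1\}$ and $P=\{3,\dots,n\}$, and let $T_n$ be the relation $|x-y|\leq1$. Write $\vee$ and $\wedge$ for maximum and minimum. Define:
\begin{itemize}
\item $d(x,y)=0$ if $x=y$; $d(x,y)=1$ if $x\neq y$ lie in the same block; $d(x,y)=3$ otherwise.
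\item $s(x,y)=x$ if $x\in P$ and $y\in Z$; $s(x,y)=d(x,y)$ otherwise.
\item $h_2(x,y)=x$; for $3\leq i\leq n$, $h_i(x,y)=x\vee(y\wedge i)$ if $x,y\in P$, and $h_i(x,y)=x\vee y$ otherwise.
\item For $2\leq i<n$, $q_i(x,y,z)=h_{i+1}(x,y)$ if $z\geq d(x,y)$, and $q_i(x,y,z)=h_i(x,y)$ otherwise.
\end{itemize}
The operations $\vee,\wedge,d,s,q_i$ preserve $0$ and $T_n$. Preservation of $T_n$ can be checked on each product of blocks separately, and needs comment only for $q_i$. If $x,y\in Z$, its values lie in $Z$. If $x,y\in P$, its value is $x\vee(y\wedge j)$ with $j\in\{i,i+1\}$, which changes by at most $1$ when each of $x,y,j$ does. If $x,y$ lie in different blocks, the choice between $h_i$ and $h_{i+1}$ depends only on the block of $z$.

Let $\mathbb{V}_n$ be the pointed variety generated by $(B_n,0,\vee,\wedge,d,s,q_2,\dots,q_{n-1})$. It has a lattice reduct, so it is a congruence distributive majority category. It is unital since $x\vee0=x=0\vee x$, and subtractive since $s(x,x)=0$ and $s(x,0)=x$. It also satisfies $d(x,x)=0$, $d(x,y)=d(y,x)$ and
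$$q_2(x,y,0)=x,\quad q_i(x,y,d(x,y))=q_{i+1}(x,y,0),\quad q_{n-1}(x,y,d(x,y))=x\vee y,$$
for $2\leq i<n-1$. So $d(x,y)=0$ implies $x=x\vee y=y$ in every member of $\mathbb{V}_n$. A homomorphism with trivial kernel is therefore injective, and $\mathbb{V}_n$ is normal.
\end{example}

\begin{theorem}\label{ThmNeg}
For every complete lattice $L$ there is a locally presentable category $\mathbb{D}$ such that:
\begin{itemize}
\item $\mathbb{D}$ is monadic over $\Set$, and so is Barr-exact and has a projective cover;
\item $\mathbb{D}$ is a normal, subtractive, unital and majority category;
\item $L$ is isomorphic to the lattice of normal subobjects of an object of $\mathbb{D}$.
\end{itemize}
If $L$ is countable, $\mathbb{D}$ can be taken locally countably presentable. If $L$ is not modular, $\mathbb{D}$ is not ideal determined.
\end{theorem}

\begin{proof}
The category $\mathbb{C}=\prod_{n\geq4}\mathbb{V}_n$ is locally finitely presentable and Barr-exact, and has the four listed exactness properties. The tolerance $(T_n)_n$ on $(B_n)_n$ is unbounded, since $(3,r+4)$ belongs to $T_n^{r+1}$ but not to $T_n^r$ when $n\geq r+4$. Let $\mathbb{D}=\mathbb{C}^\Sigma$ be given by Theorem~\ref{ThmRep} in the pointed context. It inherits the four properties.

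In the proof of that theorem we may take for $U$ the product of the underlying sets. This functor is regular, conservative and representable, and preserves countably filtered colimits. If $L$ is countable then so is $J$, and Lemma~\ref{LemExp}(c) applies with $\lambda=\aleph_1$. The functor $UG$ is also regular, conservative and representable. So the cocomplete Barr-exact category $\mathbb{D}$ has a projective regular generator, and is monadic over $\Set$ \cite{Vit94}. The last assertion holds because lattices of normal subobjects in an ideal determined category are modular \cite{GJU12}.
\end{proof}

The category $\mathbb{C}$ in this proof is monadic over $\Set$, ideal determined and congruence distributive, and $\mathbb{D}$ has every exactness property that $\mathbb{C}$ has. Thus the failure of the Gumm--Ursini theorem cannot be repaired by replacing subtractivity with another exactness property. Even among normal categories monadic over $\Set$, no exactness property is equivalent to being ideal determined, congruence modular or congruence distributive. The precise boundary is the following.

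\begin{corollary}\label{CorBound}
For a locally presentable Barr-exact normal category $\mathbb{C}$, the following conditions are equivalent:
\begin{enumerate}
\item $\mathbb{C}$ is $n$-permutable for some $n$.
\item Every pointed Barr-exact category with a conservative regular functor to $\mathbb{C}$ has modular lattices of normal subobjects.
\end{enumerate}
When $\mathbb{C}$ is subtractive, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item Every finitely cocomplete category as in {\upshape(b)} is ideal determined.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{ThmPos} gives (b) and (c) from (a). If (a) fails, apply Theorem~\ref{ThmSingle} to the pentagon $\mathsf{N}_1$.
\end{proof}

So a cocomplete Barr-exact normal subtractive category need not be ideal determined. We now show that, conversely, an ideal determined category need not be Barr-exact, even when it is a Mal'tsev category.

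\begin{example}\label{ExFour}
On $A=\{0,1,2,3\}$ consider the chain of equivalence relations $\varepsilon_0<\varepsilon_1<\varepsilon_2<\varepsilon_3$ with partitions $0|1|2|3$, $01|2|3$, $01|23$ and $0123$. Let $|x,y|$ be the least $i$ with $x\,\varepsilon_i\,y$, and put
$$p(x,y,z)=\begin{cases}z&\text{if }|x,y|<|y,z|,\\ x&\text{otherwise,}\end{cases}
\qquad
d(x,y)=\begin{cases}0&\text{if }x=y,\\ 1&\text{if }|x,y|\in\{1,2\},\\ 2&\text{if }|x,y|=3.\end{cases}$$
Both operations preserve $0$ and every $\varepsilon_i$. For $p$, note that unless $x,y,z$ lie in a single $\varepsilon_i$-class, their classes determine which case applies. Let $\mathbb{V}$ be the pointed variety generated by $(A,0,p,d)$. Since $p(x,x,y)=p(y,x,x)=p(y,x,y)=y$, it is a congruence distributive Mal'tsev variety \cite{Pix63}.

Let $\mathbb{Q}\subseteq\mathbb{V}$ be the quasi-variety defined by $d(x,y)=0\Rightarrow x=y$, the same quasi-identity as in the last example of \cite{GJ13}. It is a cocomplete normal Mal'tsev category containing $A$ and $A/\varepsilon_2$. It does not contain $A/\varepsilon_1$, because $d(2,3)=1$. So $\varepsilon_1$ is not a kernel pair in $\mathbb{Q}$, and \emph{$\mathbb{Q}$ is not Barr-exact}.

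We claim that every algebra in $\mathbb{V}$ has a homomorphism with trivial kernel into a member of $\mathbb{Q}$. By J\'onsson's lemma \cite{Jon67}, each algebra in $\mathbb{V}$ embeds in a product of algebras $A'/\gamma$, with $A'$ a subalgebra of $A$ and $\gamma$ a congruence. So it suffices to consider these. Note that $x\,\gamma\,y$ implies $d(x,y)\in[0]_\gamma$.
\begin{itemize}
\item If $[0]_\gamma$ contains some $z\in\{2,3\}$, then $x=p(0,0,x)\;\gamma\;p(0,z,x)=0$ for all $x$, and $A'/\gamma$ is trivial.
\item If $[0]_\gamma=\{0\}$, then $\gamma$ is the diagonal and $A'/\gamma\in\mathbb{Q}$.
\item If $[0]_\gamma=\{0,1\}$, then $\gamma\leq\varepsilon_2$ and $A'/\gamma\to A/\varepsilon_2$ has trivial kernel.
\end{itemize}
Now let $f\colon X\to Y$ be a surjection in $\mathbb{Q}$ and $N=[0]_R$ for a kernel pair $R$ on $X$. Since $\mathbb{V}$ is a Mal'tsev variety, $f(R)$ is a congruence. Its zero class is $f(N)$: if $x\,R\,x'$ and $f(x)=0$, then $p(x',x,0)$ lies in $N$ and has the same image as $x'$. Applying the claim to $Y/f(R)$ shows that $f(N)$ is a kernel in $\mathbb{Q}$. Hence \emph{$\mathbb{Q}$ is ideal determined}.

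The free algebras of $\mathbb{V}$ lie in $\mathbb{Q}$ and form a projective cover of both categories. Yet $\mathbb{V}$ is not even normal, as $A/\varepsilon_1\to A/\varepsilon_2$ shows. So, like normality, the property of being ideal determined cannot be read off from a projective cover.
\end{example}

We return finally to regular completions \cite{CV98}. It was observed in \cite{GJ13} that the regular completion of the category $\mathbf{Grp}$ of groups is normal but not protomodular. The next result shows that every exactness property of groups which survives this completion lies, like normality, on the second side of the dichotomy.

\begin{corollary}\label{CorReg}
If an exactness property $\Phi$ holds in the regular completion of $\mathbf{Grp}$, then every non-empty finite lattice is isomorphic to $\Eq(A)$ for an object $A$ of some category in $\Phi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{ThmDich}, it suffices to show that the completion is $n$-permutable for no $n$. It contains $\mathbf{Grp}$ as a full subcategory of projective objects. Let $C$ be the group of order two, and form the coproducts $G_0=C+C$ and $G_1=C+C+C$ in $\mathbf{Grp}$, with injections $x,y$ and $\iota_1,\iota_2,\iota_3$. The morphisms $d=[x,y,y]$ and $c=[x,x,y]$ from $G_1$ to $G_0$ have a common section. Their joint image in the completion is therefore a reflexive relation $R$. The functor $U=\mathsf{hom}(C,-)$ on the completion is regular, and $UR=\{(dt,ct)\mid t\colon C\to G_1\}$ contains $(y,x)$. Every non-trivial $t$ is conjugate to some $\iota_j$, so if $dt$ is conjugate to $x$ then so is $ct$. As $y$ is not conjugate to $x$, no power of $UR$ contains $(x,y)$. Hence $R^{\mathrm{op}}\not\leq R^{n-1}$ for all $n$.
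\end{proof}

\begin{remark}
There is a simple source of properties that survive regular completion. If $\mathbb{P}$ is regular, its identity functor extends to a regular functor $K$ from the regular completion to $\mathbb{P}$ \cite{CV98}. This functor is faithful. Indeed, let $f,g\colon X\to Y$ satisfy $Kf=Kg$. Take a regular epimorphism $e\colon P\to X$ and a jointly monomorphic family $m_a\colon Y\to P_a$, with $P$ and all $P_a$ in $\mathbb{P}$. The morphisms $m_afe$ and $m_age$ lie in $\mathbb{P}$ and are identified by $K$, so they are equal, and $f=g$. Therefore any property reflected by \emph{faithful} regular functors passes from $\mathbb{P}$ to its regular completion. Normality is such a property, and so is the weak Mal'tsev property of \cite{MF08}.
\end{remark}

We have not determined all the exactness properties that are inherited by regular completions. Corollary~\ref{CorReg} does show that those which hold for groups have one feature in common: none of them implies any non-trivial identity for lattices of equivalence relations.

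\end{document}
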